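\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\s{{\mathbb S}}
\def\h{{\mathbb H}}
\def\LL{{\mathbb L}}
\def\bt{{\mathbf t}}
\def\bn{{\mathbf n}}
\def\ii{{\mathrm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{Tr}

\title[Conformal-biharmonic hypersurfaces]{Conformal-biharmonic hypersurfaces with constant mean curvature or constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

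\begin{document}

\begin{abstract}
Branding, Montaldo, Nistor, Oniciuc and Ratto proved that a conformal-biharmonic ($c$-biharmonic) hypersurface of $\LL^m(\varepsilon)\times\R$ with constant principal curvatures is totally geodesic or a vertical cylinder. In the first part of this paper we show that, for $\varepsilon=\pm1$, nonzero constant mean curvature alone forces a vertical cylinder. In the minimal case their conclusion holds as soon as $|A|$ is constant, and it can fail otherwise. In the second part we prove, in every dimension, that a $c$-biharmonic hypersurface of $\s^{m+1}$ with constant scalar curvature has constant mean curvature, and we classify those with at most three distinct principal curvatures. The main step is to show that, for every $m\neq4$, a biconservative hypersurface of $\s^{m+1}$ with constant scalar curvature has constant mean curvature. All results are local.
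\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:(M^m,g)\to N$ be a smooth map between Riemannian manifolds, with tension field $\tau(\phi)=\trace\bar\nabla d\phi$. Its \emph{bienergy} is
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g\,,
\]
and $\phi$ is \emph{biharmonic} when the corresponding Euler--Lagrange operator $\tau_2(\phi)$ vanishes. An isometric immersion for which the tangential part of $\tau_2$ vanishes is called \emph{biconservative}. Both notions are surveyed in \cite{FO}.

B\'erard \cite{Berard} introduced the following correction of $E_2$, which is conformally invariant on four-dimensional domains:
\[
E_2^c(\phi)=E_2(\phi)+\int_M\Big(\frac13\Scal|d\phi|^2-\trace\ip{d\phi(\Ric(\cdot))}{d\phi(\cdot)}\Big)v_g\,.
\]
As in \cite{BNO}, we consider this \emph{conformal-bienergy} in all dimensions and call its critical points \emph{$c$-biharmonic}. They are the solutions of
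\[
\tau_2(\phi)-\frac23\Scal\tau(\phi)+2\trace(\bar\nabla d\phi)(\Ric(\cdot),\cdot)+\frac13d\phi(\grad\Scal)=0\,.
\]

Branding, Nistor and Oniciuc \cite{BNO} classified the $c$-biharmonic hypersurfaces of space forms with one or two constant principal curvatures. Branding, Montaldo, Nistor, Oniciuc and Ratto \cite{BMNOR} completed the isoparametric case and considered the products $\LL^m(\varepsilon)\times\R$, where $\LL^m(\varepsilon)$ is the simply connected space form of curvature $\varepsilon$. By \cite[Theorem~1.1]{BMNOR}, a $c$-biharmonic hypersurface of such a product with constant principal curvatures is totally geodesic or a \emph{vertical cylinder}, that is, locally of the form $M^{m-1}\times\R$.

For biharmonic and biconservative hypersurfaces of these products, nonzero constant mean curvature already implies that the hypersurface is a vertical cylinder (see \cite{FMO} and \cite[Proposition~1.2]{BMOR}). There the conclusion can be read off from the tangential equation. This is not possible for $c$-biharmonic hypersurfaces, because of the term $\grad\Scal$. Our first result shows that the conclusion is nevertheless true. We write $A$ for the shape operator, $H$ for the mean curvature and $T$ for the tangential part of the vertical unit field $\partial_t$.

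\begin{theorem}\label{th-product}
Let $M^m$ be a CMC $c$-biharmonic hypersurface of $\LL^m(\varepsilon)\times\R$, $\varepsilon=\pm1$.
\begin{enumerate}
\item[(i)] If $H\neq0$, then $M^m$ is a vertical cylinder.
\item[(ii)] If $H=0$ and $|A|$ is constant, then $M^m$ is a vertical cylinder or an open part of a slice $\LL^m(\varepsilon)\times\{t_0\}$.
\item[(iii)] If $H=0$ and $T$ is a principal direction wherever it is nonzero, then either the conclusion of {\rm (ii)} holds, or $m=2$, $\varepsilon=-1$ and $M^2$ is congruent to an open part of the parabolic catenoid
\[
\{(x,y,t):\ y=\sin t,\ 0<t<\pi\}\subset\h^2\times\R\,,
\]
where $\h^2$ is the half-plane $y>0$.
\end{enumerate}
The base of each of these cylinders is a $c$-biharmonic hypersurface of $\LL^m(\varepsilon)$ on which $\trace A$, $\trace A^2$ and $\trace A^3$ are constant.
\end{theorem}

For $\varepsilon=\pm1$, parts (i) and (ii) contain \cite[Theorem~1.1]{BMNOR}. The constancy of all $m$ principal curvatures is replaced by that of a single function, or of two functions in the minimal case. In low dimensions we obtain explicit lists.

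\begin{corollary}\label{cor-low}
Let $M^m$ be a CMC $c$-biharmonic hypersurface of $\LL^m(\varepsilon)\times\R$, $\varepsilon=\pm1$.
\begin{enumerate}
\item[(i)] If $m\le4$ and $H\ne0$, then $M^m$ is a vertical cylinder over one of the isoparametric $c$-biharmonic hypersurfaces classified in \cite{BNO,BMNOR}.
\item[(ii)] If $m=2$, then $M^2$ is totally geodesic, or an open part of $\s^1(1/\sqrt2)\times\R\subset\s^2\times\R$, or an open part of an associate surface of the parabolic catenoid. All these surfaces are $c$-biharmonic.
\end{enumerate}
\end{corollary}

We then turn to spheres. Theorems~1.2--1.4 of \cite{BMNOR} classify the $c$-biharmonic hypersurfaces of $\s^{m+1}$ with constant scalar curvature and at most three distinct principal curvatures when $m=2,3,4$. We remove the restriction on the dimension.

\begin{theorem}\label{th-sphere}
A $c$-biharmonic hypersurface of $\s^{m+1}$ has constant scalar curvature if and only if it is CMC. In this case $|A|^2$ and $\trace A^3$ are constant too.
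\end{theorem}

\begin{theorem}\label{th-three}
Let $M^m$ be a $c$-biharmonic hypersurface of $\s^{m+1}$ with constant scalar curvature and at most three distinct principal curvatures at each point. Then $M^m$ is an open part of
\begin{enumerate}
\item[(i)] one of the $c$-biharmonic hyperspheres or generalized Clifford tori found in \cite{BNO}, or
\item[(ii)] a minimal isoparametric hypersurface of degree $3$, with $m\in\{3,6,12,24\}$.
\end{enumerate}
\end{theorem}

A $c$-biharmonic hypersurface with constant scalar curvature is biconservative. The problem of describing the biconservative hypersurfaces of space forms with constant scalar curvature was raised by Fetcu and Oniciuc \cite{FO}. Fu, Hong, Yang and Zhan \cite{FHYZ} showed that they are CMC when $m=3$, and that for $m=4$ the only exceptions are certain rotational hypersurfaces. Theorems~\ref{th-sphere} and \ref{th-three} rest on the following answer for spheres in all other dimensions.

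\begin{theorem}\label{th-bicons}
If $m\neq4$, every biconservative hypersurface of $\s^{m+1}$ with constant scalar curvature is CMC.
\end{theorem}

\begin{remark}
Fu and Hong \cite{FH} proved that a biharmonic hypersurface of $\s^{m+1}$ with constant scalar curvature and at most six distinct principal curvatures is CMC. Their result covers $m=4$, so Theorem~\ref{th-bicons} removes the bound on the number of principal curvatures. Other restrictions on non-CMC biharmonic hypersurfaces of spheres were recently obtained in \cite{FHY,Wang}.
\end{remark}

\begin{remark}
We do not classify the minimal $c$-biharmonic hypersurfaces of $\LL^m(\varepsilon)\times\R$, $m\geq3$, for which $T$ is not principal. Nor do we decide whether the hypersurfaces of Theorem~\ref{th-sphere} with four or more principal curvatures are isoparametric.
\end{remark}

Section~\ref{sec-eq} collects the equations we need, and Section~\ref{sec-product} contains the proofs of Theorem~\ref{th-product} and Corollary~\ref{cor-low}. In Section~\ref{sec-bic} we attach an algebraic curve and a finite reflection group to a non-CMC biconservative hypersurface with constant scalar curvature. They are used in Section~\ref{sec-proofs} to prove Theorems~\ref{th-sphere}, \ref{th-three} and \ref{th-bicons}.\\

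{\small\emph{Notations}. Hypersurfaces are connected and oriented, and $m\geq2$. We put $n=m-1$ and $h=\trace A=mH$. Sign conventions are those of \cite{BMNOR}; in particular $\Delta=-\operatorname{div}\grad$. On $\CC^3$, the symbols $\ip{\,}{\,}$ and $\times$ denote the complex \emph{bilinear} extensions of the scalar and vector products, and $\ii=\sqrt{-1}$.}

\section{$c$-biharmonic hypersurfaces in $\LL^m(\varepsilon)\times\R$ and in space forms}\label{sec-eq}

Let $M^m$ be a hypersurface of $\LL^m(\varepsilon)\times\R$ with unit normal $\eta$, and write $\partial_t=T+\cos\alpha\,\eta$. Then $T=\grad t$ and
\begin{equation}\label{eq-scal}
\grad\cos\alpha=-A(T)\,,\qquad \Scal=\varepsilon mn-2\varepsilon n|T|^2+h^2-|A|^2\,.
\end{equation}
By \eqref{eq-scal}, Proposition~2.1 of \cite{BMNOR} can be stated as follows.

\begin{proposition}
The hypersurface $M^m$ is $c$-biharmonic if and only if
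\begin{align}
\grad\Scal={}&6A(\grad h)+3h\grad h+6\varepsilon nh\cos\alpha\,T\,,\label{eq-tan}\\
3\Delta h={}&5h|A|^2-2h^3-6\trace A^3+2\varepsilon(m-1)(3-m)h\label{eq-nor}\\
&+\varepsilon(7m-13)h|T|^2-6\varepsilon(m-2)\ip{A(T)}{T}\,.\nonumber
\end{align}
\end{proposition}

For a hypersurface $M^m$ of $\LL^{m+1}(\varepsilon)$ one has $\Scal=\varepsilon mn+h^2-|A|^2$, and the $c$-biharmonic equations are (see \cite{BNO})
\begin{equation}\label{eq-sf}
\begin{aligned}
\grad\Scal&=6A(\grad h)+3h\grad h\,,\\
3\Delta h&=5h|A|^2-2h^3-6\trace A^3-\varepsilon(2m^2-11m+6)h\,.
\end{aligned}
\end{equation}
Such a hypersurface is biconservative if and only if $2A(\grad h)=-h\grad h$.

\begin{remark}\label{rem-cmc}
If $h$ is constant, \eqref{eq-sf} shows successively that $\Scal$, $|A|^2$ and $\trace A^3$ are constant. On a vertical cylinder $|T|=1$ and $A(T)=0$, and \eqref{eq-tan}, \eqref{eq-nor} reduce to the system \eqref{eq-sf} for the base.
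\end{remark}

\section{Proof of Theorem~\ref{th-product}}\label{sec-product}

We start from a theorem of Tojeiro, which was applied to biconservative hypersurfaces in \cite{BMOR}.

\begin{theorem}[\cite{Tojeiro}]\label{th-tojeiro}
Let $M^m$ be a hypersurface of $\LL^m(\varepsilon)\times\R$, $\varepsilon=\pm1$, on which $0<|\cos\alpha|<1$ and $T$ is a principal direction. Then $M^m$ is locally parametrized by $(x,s)\mapsto(f_s(x),a(s))$, where $f_s$ is the parallel hypersurface at distance $s$ from a hypersurface $f_0$ of $\LL^m(\varepsilon)$, and $a'>0$.
\end{theorem}

Suppose that $M^m$ is neither a vertical cylinder nor an open part of a slice. Then $0<|\cos\alpha|<1$ on a nonempty open set, and in each of the three cases $T$ is principal there. In case (i), equation \eqref{eq-tan} reads $d\Scal=6\varepsilon nh\cos\alpha\,dt$. Hence $d\cos\alpha\wedge dt=0$, and $A(T)$ is parallel to $T$ by \eqref{eq-scal}. In case (ii), $\Scal$ is constant by \eqref{eq-tan}. Then \eqref{eq-scal} shows that $|T|$ is constant and $A(T)=0$. In case (iii) it is the hypothesis.

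Apply Theorem~\ref{th-tojeiro}, choose $\eta$ with $\cos\alpha>0$, and put
\[
\rho=|T|=a'\cos\alpha=\frac{a'}{\sqrt{1+a'^2}}>0\,.
\]
The principal curvatures of $M^m$ are $\rho'$ and $\rho\lambda_1,\dots,\rho\lambda_n$, where the $-\lambda_i$ are those of $f_s$. For fixed $x$ we have $\lambda_i=W_i'/W_i$, with $W_i''+\varepsilon W_i=0$ and $W_i(0)=1$. Put $W=W_1\cdots W_n$. The constancy of $h$ and equation \eqref{eq-tan} give
\begin{gather}
\rho'+\rho\sum\lambda_i=h\,,\quad\text{that is,}\quad(\rho W)'=hW\,,\label{eq-r1}\\
F'=-6\varepsilon nh\rho\,,\quad\text{where}\quad F=\rho'^2+\rho^2\Big(2\varepsilon n+\sum\lambda_i^2\Big)\,.\label{eq-r2}
\end{gather}
As in \cite{Tojeiro}, \eqref{eq-r1} shows that every $f_s$ is CMC, so that $f_0$ is isoparametric.

By \eqref{eq-r1}, $\rho$ extends to a meromorphic function of $s\in\CC$, and both equations continue to hold. We claim that \emph{$\rho$ is entire}. Suppose that $\rho\sim b(s-s_0)^{-r}$ with $b\ne0$ and $r\geq1$, and let $\mu$ be the number of the $W_i$ that vanish at $s_0$. Their zeros are simple, so
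\[
F\sim b^2(r^2+\mu)(s-s_0)^{-2r-2}\,.
\]
This contradicts \eqref{eq-r2} and proves the claim. Since $\sum\lambda_i$ has a pole at each zero of $W$, it follows from \eqref{eq-r1} that $\rho$ vanishes at these zeros.\\

\textbf{Case $f_0$ is not part of a horosphere}.\quad By Cartan \cite{Cartan}, an isoparametric hypersurface of $\h^m$ is totally umbilical or has two distinct principal curvatures whose product is $1$. Therefore $\lambda_i^2+\varepsilon\neq0$ for all $i$; this is obvious when $\varepsilon=1$. With $u=e^{\sqrt{-\varepsilon}\,s}$, each $W_i$ is thus a combination of $u$ and $u^{-1}$ with two nonzero coefficients. Hence
\[
W=\sum_{j=-n}^nc_ju^j\,,\quad c_nc_{-n}\neq0\,,\qquad\quad \rho W=bs+\sum_{j=-n}^nb_ju^j\,.
\]
The zero set of $W$ is nonempty and periodic, and $\rho W$ vanishes on it, so $b=0$. Then $\rho$ is a rational function of $u$ without poles on the Riemann sphere, and so it is constant. As it has zeros, $\rho\equiv0$, a contradiction.\\

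\textbf{Case $f_0$ is part of a horosphere}.\quad Here $\varepsilon=-1$ and $\lambda_i=\lambda=\pm1$ for all $i$. Thus
\[
\rho=\frac{\lambda h}{n}+be^{-n\lambda s}\,,\qquad F=\rho'^2-n\rho^2\,.
\]
As a polynomial in $e^{-n\lambda s}$, $F'$ has no constant term, and so \eqref{eq-r2} gives $h=0$. This proves (i). Now $b\neq0$, so $|T|=\rho$ is not constant, which proves (ii). Finally, $F=(n^2-n)\rho^2$ must be constant, so $n=1$. Integrating $a'=\rho/\sqrt{1-\rho^2}$ we find that, after an isometry, $y=\sin t$ on an open subset of $M^2$. Minimal surfaces of $\h^2\times\R$ are real analytic, so this identity holds on all of $M^2$. This proves (iii).

The last assertion of the theorem follows from Remark~\ref{rem-cmc}.\qed

\begin{proof}[Proof of Corollary~\ref{cor-low}]
In (i) the base has dimension at most $3$, so $\trace A$, $\trace A^2$ and $\trace A^3$ determine its principal curvatures.

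Let $m=2$. If $h\neq0$ the surface is a cylinder and \eqref{eq-nor} becomes $h^2=\varepsilon$. If $h=0$, then \eqref{eq-nor} is automatic and \eqref{eq-tan} says that the Gaussian curvature is constant. By Daniel \cite[Example~4.1 and Theorem~4.2]{Daniel}, the minimal surfaces of $\LL^2(\pm1)\times\R$ with constant Gaussian curvature are the totally geodesic ones and the open parts of the associate surfaces of the parabolic catenoid.
\end{proof}

\section{Biconservative hypersurfaces with constant scalar curvature in $\s^{m+1}$}\label{sec-bic}

In this section $\varphi:M^m\hookrightarrow\s^{m+1}\subset\R^{m+2}$ is a biconservative, \emph{non-CMC} hypersurface such that
\[
c:=\Scal-mn=h^2-|A|^2\ \text{ is constant}\,,\qquad n=m-1\neq3\,.
\]

\subsection{The profile curve}
The first reduction is well known; see \cite{KU,FH,Wang}. Work on an open set where $\grad h\neq0$ and the principal curvatures have constant multiplicities. Put $E=\grad h/|\grad h|$ and $\kappa=-h/2$, so that $A(E)=\kappa E$. For $Y\perp E$ the Codazzi equation gives
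\[
(\nabla_EA)Y=(\kappa-A)\nabla_YE\,.
\]
If $Y$ were a unit field with $A(Y)=\kappa Y$, the $Y$-component would give $E(\kappa)=0$. So $\kappa$ is simple, and the $E$-component then gives $\nabla_EE=0$. Consequently, $M^m$ is locally a product $\Sigma^n\times(-\delta,\delta)$, where $\Sigma$ is a connected piece of a level set of $h$, $E=\partial_s$, and $\kappa=\kappa(s)$ is not constant.

Let $(\gamma,\bt,\bn)$ be the solution in $SO(3)$ of the Frenet system
\begin{equation}\label{eq-frenet}
\gamma'=\bt\,,\qquad\bt'=\kappa\bn-\gamma\,,\qquad\bn'=-\kappa\bt
\end{equation}
which is the standard basis at $s=0$. The curve $\gamma\subset\s^2$ is not an arc of a circle. Taking real and imaginary parts, we see that
\begin{equation}\label{eq-nocircle}
\ip{a}{\gamma}\ \text{ is nonconstant for every } a\in\CC^3\setminus\{0\}\,.
\end{equation}

For $y\in\R^3$ define $\xi_y=y_1\varphi+y_2E+y_3\eta$ along $\Sigma=\Sigma\times\{0\}$. Since $(\varphi,E,\eta)$ also solves \eqref{eq-frenet}, on $\Sigma\times\{s\}$ we have $\varphi=\xi_{\gamma(s)}$ and $\eta=\xi_{\bn(s)}$. Because $E$ is principal, the $\xi_y$ are parallel normal fields of $\Sigma$ in $\R^{m+2}$. By the Ricci equation, the symmetric endomorphisms $d\xi_y$ commute. At a given point of $\Sigma$ their eigenvalues are therefore
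\[
\ip{a_i}{y}/\ip{a_i}{\gamma(0)}\,,\qquad i=1,\dots,n\,,
\]
for certain real unit vectors $a_i$ with $\ip{a_i}{\gamma(0)}>0$. Set
\begin{equation}\label{eq-def}
x_i=\ip{a_i}{\gamma}\,,\qquad k_i=-\frac{\ip{a_i}{\bn}}{x_i}\,,\qquad\omega_i=\frac{\ip{a_i}{\bt}}{x_i}\,.
\end{equation}
The principal curvatures of $M^m$ are $\kappa,k_1,\dots,k_n$, and our hypotheses become
\begin{align}
\sum k_i&=-3\kappa\,,\label{E1}\\
\sum k_i^2&=3\kappa^2-c\,.\label{E2}
\end{align}
The $a_i$ are not all equal, since otherwise $(9/n-3)\kappa^2=-c$ and $\kappa$ would be constant. By \eqref{E1}, the system \eqref{eq-frenet} can be written as an autonomous analytic system, so $\gamma$ is real analytic. Moreover,
\begin{equation}\label{eq-ric}
k_i'=(\kappa-k_i)\omega_i\,,\qquad\omega_i'=-\omega_i^2-\kappa k_i-1\,.
\end{equation}
Differentiating \eqref{E1} and \eqref{E2}, eliminating $\kappa'$, and differentiating once more, we obtain
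\begin{equation}\label{E3}
\sum(k_i^2-\kappa^2)\omega_i=0\,,\qquad\sum(k_i^2-\kappa^2)(1+\kappa k_i)=R(k,\omega)\,,
\end{equation}
where $R$ is a polynomial with $R(k,0)=0$.

\begin{lemma}\label{lem-alg}
The curve $\gamma$ is contained in an algebraic curve.
\end{lemma}

\begin{proof}
Let $Z\subset SO(3,\CC)$ be the set of frames $(\gamma,\bt,\bn)$ with all $x_i\neq0$ that satisfy \eqref{E2} and \eqref{E3}, where $\kappa$ is defined by \eqref{E1}. Its projection to the quadric $Q=\{y\in\CC^3:\ip yy=1\}$ is constructible and contains our curve. If the lemma fails, this projection contains a nonempty Zariski open set $Q_0\subset Q$.

Choose a real frame $(f_1,f_2,f_3)\in SO(3)$ with $f_1\in Q_0$ and with $f_3\ne a_1$ close to $a_1$. Put $f=f_1+\ii f_2$ and $\delta_j=2\ip{a_j}{f_3}/\ip{a_j}{f}$. As $f_3\to a_1$, the $\delta_j$ with $a_j=a_1$ tend to infinity, while the others, of which there is at least one, remain bounded. We may thus assume that
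\begin{equation}\label{eq-var}
n\sum\delta_j^2\neq\Big(\sum\delta_j\Big)^2\,.
\end{equation}
For all small $u\neq0$, the point $y_u=\frac12(u^{-1}f+u\bar f)$ belongs to $Q_0$. Let $v_u=-\frac{\ii}{2}(u^{-1}f-u\bar f)$. A frame of $Z$ over $y_u$ has the form $\bt=b_1v_u+b_2f_3$, $\bn=b_1f_3-b_2v_u$ with $b_1^2+b_2^2=1$, and
\[
\begin{aligned}
k_j&=-\ii b_2\big(1+O(u^2)\big)-b_1u\big(\delta_j+O(u^2)\big)\,,\\
\omega_j&=-\ii b_1\big(1+O(u^2)\big)+b_2\,O(u)\,.
\end{aligned}
\]
Let $u\to0$ along a sequence, passing to subsequences when necessary, so that $[b_1:b_2]$ tends to some $[\beta_1:\beta_2]$. The first equation in \eqref{E3} is homogeneous in $(b_1,b_2)$, and in the limit it gives $n(1-n^2/9)\beta_1\beta_2^2=0$. Hence $b_1\to0$ or $b_2\to0$.

If $b_1\to0$, then $\omega_j\to0$ and all the $k_j$ tend to the same square root of $-1$. The second equation in \eqref{E3} gives $n(n^2/9-1)(1+n/3)=0$, which is false.

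If $b_2\to0$, then $k_j\to0$, so $c=0$ and \eqref{E2} reads $3\sum k_j^2=(\sum k_j)^2$. Since $n\neq3$, this forces $b_2/u$ to be bounded. Therefore $k_j/(b_1u)\to d_j=b-\delta_j$ for some $b\in\CC$, while $\omega_j/b_1\to-\ii$. From \eqref{E2} and the first equation in \eqref{E3} we get
\[
3\sum d_j^2=\Big(\sum d_j\Big)^2\,,\qquad 9\sum d_j^2=n\Big(\sum d_j\Big)^2\,.
\]
Thus $\sum d_j=\sum d_j^2=0$, contrary to \eqref{eq-var}.
\end{proof}

By Lemma~\ref{lem-alg}, the components of $\gamma$ and $\bt$ generate a field of transcendence degree one over $\CC$. It is the field of meromorphic functions of a compact connected Riemann surface $X$, which does not depend on the point chosen in $\Sigma$. This field contains the components of $\bn=\gamma\times\bt$, the functions \eqref{eq-def} and $\kappa$, and it is closed under $d/ds$. We regard $ds=\ip{\bt}{d\gamma}$ as a meromorphic $1$-form on $X$, so that $df=f'ds$ for every $f$ in the field. All the identities above hold on $X$.

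We call a point $P\in X$
\begin{itemize}
\item \emph{ordinary} if $\gamma$ and $\bt$ are holomorphic at $P$;
\item \emph{isotropic} if $\gamma$ is holomorphic at $P$ and $\bt$ has a pole;
\item \emph{infinite} if $\gamma$ has a pole at $P$.
\end{itemize}
All but finitely many points are ordinary. In the first two cases we put $I=\{i:x_i(P)=0\}$ and $J=\{j:x_j(P)\neq0\}$. The symbol $O(f)$ will denote a germ whose order at $P$ is at least that of $f$.

\subsection{Ordinary points and the reflection group}

\begin{lemma}\label{lem-ord}
At an ordinary point $P$, the functions $\kappa,k_1,\dots,k_n$ are holomorphic. If $i\in I$, then $a_i=\pm\bt(P)$ and $k_i(P)=\kappa(P)$.
\end{lemma}

\begin{proof}
The forms $ds$ and $\kappa\,ds=\ip{\bn}{d\bt}$ and the functions $k_j$, $j\in J$, are holomorphic at $P$. By \eqref{E1} we may assume $I\neq\emptyset$. For $i\in I$,
\[
k_i\,ds=t_i\,\frac{dx_i}{x_i}\,,\qquad t_i=-\frac{\ip{a_i}{\bn}}{\ip{a_i}{\bt}}\,.
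\]
The function $t_i$ has a pole exactly when $a_i=\pm\bn(P)$. All such indices give the same form $k_i\,ds$, whose multiple pole could not cancel in \eqref{E1}. So there are no such indices, and all the $x_i$, $i\in I$, vanish to the same order $p=1+\operatorname{ord}_Pds$. The leading terms of \eqref{E1} and \eqref{E2} give
\[
\sum_{I}t_i(P)=\sum_It_i(P)^2=0\,.
\]
If the $a_i$, $i\in I$, coincide, then $t_i(P)=0$. Otherwise $\gamma(P)$ is orthogonal to two independent real vectors, so it is real. In a real orthonormal basis of $\gamma(P)^\perp$ we then find $t_i(P)=\tan(\theta-\theta_i)$ with $\theta\in\CC$ and $\theta_i\in\R$. The imaginary parts of these numbers all have the sign of $\operatorname{Im}\theta$. The first relation makes them real, and the second makes them zero.

Thus $a_i=\pm\bt(P)$ for all $i\in I$. The function $y=\ip{a_i}{\bn}$ satisfies $k_i=-y/x_i$ and $\kappa=-dy/dx_i$, and it vanishes at $P$ to some finite order $r>0$. Hence $\kappa/k_i\to r/p>0$ at $P$. By \eqref{E1}, $|I|k_i+3\kappa$ is holomorphic, and therefore so are $k_i$ and $\kappa$. Their values at $P$ agree by l'H\^opital's rule.
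\end{proof}

Recall that a submanifold of Euclidean space is \emph{isoparametric} if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. Isoparametric level sets of $h$ were used by Bibi, Soret and Ville \cite{BSV} in the Euclidean case, under a holonomicity hypothesis which we do not make.

\begin{lemma}\label{lem-iso}
The submanifold $\Sigma\subset\R^{m+2}$ is isoparametric.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of all $[a]\in\CC P^2$ such that $[\bt(P)]=[a]$ at every ordinary zero $P$ of $\ip a\gamma$. This set is constructible, and by Lemma~\ref{lem-ord} it contains the $[a_i]$ arising from every point of $\Sigma$. It suffices to show that $\mathcal L$ is finite. Indeed, the polynomial $y\mapsto\det d\xi_y$ varies continuously along $\Sigma$ and then has only finitely many possible values, so it is constant.

If $\mathcal L$ is infinite, it contains all but finitely many points of an irreducible projective curve $\Lambda$. By \eqref{eq-nocircle}, for all but finitely many ordinary $P$ the line $\gamma(P)^\perp\subset\CC P^2$ avoids both $\Lambda\setminus\mathcal L$ and the singular points of $\Lambda$. This line then meets $\Lambda$ at the single point $[\bt(P)]$. In particular $[\bt]$ maps $X$ into $\Lambda$. Since $\ip{\gamma}{d\bt}=-ds$, the intersection is transversal for generic $P$. By B\'ezout's theorem $\Lambda$ is a line. So $\ip a\bt\equiv0$ for some $a\neq0$, contrary to \eqref{eq-nocircle}.
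\end{proof}

We call the planes $a_i^\perp\subset\R^3$ \emph{mirrors}. The \emph{multiplicity} of a mirror is the number of indices defining it. The mirrors are the focal hyperplanes of $\Sigma$, and $\Sigma$ is an open part of a complete isoparametric submanifold \cite{Terng87}. We may therefore use the following two facts (see \cite{Terng85} and \cite[Chapter~6]{PT}).
\begin{enumerate}
\item[(a)] The mirrors are the reflecting planes of a finite reflection group, and this group preserves the multiplicities.
\item[(b)] (Slice theorem.) If a line lies in exactly $\ell\geq2$ mirrors, their multiplicities are those of an isoparametric hypersurface of degree $\ell$ in a sphere. By the theorems of Cartan, M\"unzner and Abresch (see \cite[Chapter~3]{CR}), it follows that $\ell\in\{2,3,4,6\}$, and that for $\ell=3,6$ the multiplicities belong to $\{1,2,4,8\}$.
\end{enumerate}
From now on we freely change the signs of the $a_i$ and the real orthonormal coordinates of $\R^3$.

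\subsection{Isotropic and infinite points}

For $o\in\s^2$ and $\ip{a_j}{o}\neq0$, put
\[
v_j=\frac{a_j}{\ip{a_j}{o}}-o\,,
\]
and regard this vector of the real plane $o^\perp$ as a complex number. We say that $o$ is \emph{special} if the mirrors through $o$ have total multiplicity $3$ and the remaining indices satisfy
\begin{equation}\label{eq-special}
\sum v_j=\sum v_j^2=\sum v_j^3=0\,.
\end{equation}

\begin{lemma}\label{lem-isot}
Let $P$ be isotropic. Then $o=\gamma(P)$ is real and special. If $p$ is the order of $\gamma-o$ at $P$, the following statements hold at $P$.
\begin{enumerate}
\item[(i)] The function $1-\ip o\gamma^2$ has order $4p$.
\item[(ii)] For $i\in I$, $x_i$ has order $p$, $k_i$ has order $-2p$, and $k_i+\kappa$ is holomorphic.
\item[(iii)] If $v_j=0$, then $k_j$ has order at least $2p$. If $v_j=-v_l$, then $k_j+k_l$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
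Choose null vectors $E_\pm\perp o$ with $\ip{E_+}{E_-}=1/2$. Then $o\times E_\pm=\mp\sigma E_\pm$ with $\sigma^2=-1$. Near $P$ write
\[
\gamma=\sqrt{1-zw}\;o+zE_++wE_-\,,
\]
where $z$ and $w$ vanish at $P$ to orders $p\leq q$, after interchanging $E_+$ and $E_-$ if necessary. From $\ip\bt\bt=1$ we get $z'w'=1+O(zw)$. So $z'$ has order $-r$, where $r=(q-p)/2$, and $r>0$ because $P$ is isotropic. With $\dot w=dw/dz$ we have
\[
\bn=\gamma\times\gamma'=-\sigma z'\big(E_+-\dot wE_-+O(w)\big)\,,
\]
and hence
\begin{equation}\label{eq-k}
k_i=\sigma z'\,\frac{\ip{a_i}{E_+}-\dot w\ip{a_i}{E_-}+O(w)}{\ip{a_i}{o}+z\ip{a_i}{E_+}+O(w)}\,.
\end{equation}
For $i\in I$, $a_i$ is a unit vector of $o^\perp$, so $\ip{a_i}{E_+}\neq0$. Thus $x_i$ has order $p$, and $k_i\,ds$ has a simple pole with residue $\sigma p$. For $j\in J$, the form $k_j\,ds$ is holomorphic. The $E_+$-component of $\bn'=-\kappa\bt$ shows that $\kappa\,ds$ has a simple pole with residue $-\sigma r$. Now \eqref{E1} and \eqref{E2} give $|I|p=3r$ and $|I|p^2=3r^2$, whence
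\[
|I|=3\,,\qquad r=p\,,\qquad q=3p\,.
\]
In particular $J\neq\emptyset$, since $n\neq3$. Also, $z'$ has the order of $1/z$, and $1-\ip o\gamma^2=zw$ has order $4p$.

For $j\in J$ put $\zeta_j=\ip{a_j}{E_+}/\ip{a_j}o$ and $\tilde\zeta_j=\ip{a_j}{E_-}/\ip{a_j}o$. Then \eqref{eq-k} becomes
\begin{equation}\label{eq-kexp}
\begin{aligned}
k_i&=\sigma z'/z+O(1)\,,&&i\in I\,,\\
k_j&=\sigma z'\big(\zeta_j-z\zeta_j^2+z^2\zeta_j^3-\dot w\tilde\zeta_j+O(z^3)\big)\,,&&j\in J\,.
\end{aligned}
\end{equation}
Let $S=\sum_Jk_j$. The three functions $k_i$, $i\in I$, have mean $-\kappa-S/3$ and differ from it by $O(1)$. Hence $\sum_Ik_i^2=3(\kappa+S/3)^2+O(1)$, and \eqref{E2} gives
\[
-(2\kappa+S/3)\,S=\sum_Jk_j^2+O(1)\,.
\]
Put $Z_l=\sum_J\zeta_j^l$ and $\tilde Z=\sum_J\tilde\zeta_j$. Multiplying by $z/(\sigma z')^2$ we obtain
\[
2\big(1+O(z)\big)\big(Z_1-zZ_2+z^2Z_3-\dot w\tilde Z\big)=zZ_2-2z^2Z_3+O(z^3)\,.
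\]
Since $\dot w=O(z^2)$, this yields first $Z_1=0$ and then $Z_2=0$. The reflection in a mirror $a_i^\perp$, $i\in I$, fixes $o$ and interchanges the lines $\CC E_\pm$. By (a), it permutes the mirrors indexed by $J$, preserving multiplicities. Therefore $\tilde Z$ is a multiple of $Z_1$, so it vanishes, and the terms in $z^2$ give $Z_3=0$.

The relations $Z_1=\tilde Z=0$ say that $\sum_Ja_j/\ip{a_j}o=|J|\,o$. We now argue as in the classical Gauss--Lucas theorem. Let $b=\operatorname{Im}o$, which is orthogonal to $\operatorname{Re}o$. Pairing with $b$ and taking imaginary parts gives
\[
-\sum_J\frac{\ip{a_j}b^2}{|\ip{a_j}o|^2}=|J|\,|b|^2\,.
\]
So $o$ is real. For a suitable isometric identification of $o^\perp$ with $\CC$, the $\zeta_j$ are then a fixed nonzero multiple of the $v_j$, and \eqref{eq-special} follows. Finally $S=O(z^2)$, so the remaining assertions follow from \eqref{eq-kexp} and \eqref{E1}.
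\end{proof}

\begin{lemma}\label{lem-inf}
At an infinite point $P$, the functions $\kappa,k_1,\dots,k_n$ are holomorphic, and one of the following holds.
\begin{enumerate}
\item[(i)] Every $x_j$ has a pole of the same order as $\gamma$, and $k_j(P)=\kappa(P)=0$.
\item[(ii)] There is one mirror $a_i^\perp$, of multiplicity $\mu$, such that at $P$
\[
x_i^2=\frac{\mu}{n+3}\,,\qquad\kappa^2=\frac{\mu}{n+3-\mu}\,,\qquad\kappa k_i=-1\,.
\]
For every other mirror, $x_j$ has a pole of the same order as $\gamma$ and $k_j(P)=\kappa(P)$.
\end{enumerate}
In particular, $c>-(n+3)$.
\end{lemma}

\begin{proof}
The limit of $[\gamma]$ at $P$ is a null line. After a real rotation it is $[1:\ii:0]$. The functions $z=(\gamma_3+1)/(\gamma_1-\ii\gamma_2)$ and $w=(\gamma_3-1)/(\gamma_1-\ii\gamma_2)$ then vanish at $P$, say to orders $p$ and $q$, and
\[
\gamma=\frac{\big(1-zw,\ \ii(1+zw),\ z+w\big)}{z-w}\,,\qquad ds^2=\frac{4\,dz\,dw}{(z-w)^2}\,.
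\]
The partial derivatives $\gamma_z,\gamma_w$ of this expression are null, so $\bn=-\sigma(z'\gamma_z-w'\gamma_w)$ with $\sigma^2=-1$. The two components of $\bn'=-\kappa\bt$ are
\[
\kappa=\sigma\Big(\frac{z''}{z'}-\frac{2z'}{z-w}\Big)=-\sigma\Big(\frac{w''}{w'}+\frac{2w'}{z-w}\Big)\,.
\]
Write $x_j=L_j(z,w)/(z-w)$, where $L_j$ is the polynomial given by the formula for $\gamma$, and put
\[
\vartheta=\frac{dz+dw}{z-w}\,,\qquad\psi_j=\frac{\partial_zL_j\,dz-\partial_wL_j\,dw}{L_j}\,,\qquad\dot w=\frac{dw}{dz}\,.
\]
Then
\begin{equation}\label{eq-forms}
\kappa\,ds=-\sigma\Big(\vartheta+\frac12\frac{d\dot w}{\dot w}\Big)\,,\qquad k_j\,ds=\sigma(\psi_j-\vartheta)\,.
\end{equation}
Since $a_j$ is real, $L_j(0,0)\neq0$ and $\psi_j$ is holomorphic unless $a_j=\pm(0,0,1)$. Let $\mu\geq0$ be the number of these exceptional indices; for them $\psi_j=(dz-dw)/(z+w)$. By \eqref{E1},
\begin{equation}\label{eq-res}
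(n+3)\frac{dz+dw}{z-w}-\mu\,\frac{dz-dw}{z+w}+\frac32\frac{d\dot w}{\dot w}\quad\text{is holomorphic at }P\,.
\end{equation}
If $p<q$, the residue of this form is $(n+3-\mu)p+\frac32(q-p)>0$. The case $q<p$ is symmetric. Hence $p=q$, and $\dot w$ has a finite nonzero value $b$ at $P$.

If $b=1$, or if $b=-1$ and $\mu>0$, exactly one term of \eqref{eq-res} has a multiple pole, which is impossible. So $\beta=\gamma_3(P)=(1+b)/(1-b)$ is finite, and the residue of \eqref{eq-res} gives $(n+3)\beta^2=\mu$. The form $ds$ has a simple pole, and the square of its residue is $p^2(\beta^2-1)$. By \eqref{eq-forms}, $\kappa$ and the $k_j$ are holomorphic at $P$, with $\kappa(P)^2=\beta^2/(1-\beta^2)$. Moreover $k_j(P)=\kappa(P)$, except for the $\mu$ exceptional indices, for which $k_j(P)=(1-\beta^{-2})\kappa(P)=-1/\kappa(P)$.

This gives (i) when $\mu=0$ and (ii) when $\mu>0$. Evaluating \eqref{E2} at $P$, we find $c=0$ in the first case and $c=6\kappa(P)^2-(n+3)$ in the second. Infinite points exist because $\gamma$ is not constant, so the last assertion follows.
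\end{proof}

\subsection{Special points}
In the reflection groups of types $A_3$ and $B_3$ the mirrors are, in suitable coordinates, the six planes $y_a=\pm y_b$ with a common multiplicity $m_1$, and the three coordinate planes with a common multiplicity $m_2$. Here $m_2=0$ stands for the type $A_3$. We call the configuration with $(m_1,m_2)=(1,2)$ \emph{exceptional}.

\begin{lemma}\label{lem-special}
In the exceptional configuration, every special point is obtained from $(1,1,0)/\sqrt2$ by a signed permutation of the coordinates. In any other configuration, if $o$ is special, then $o^\perp$ is a mirror and all the other mirrors contain $o$.
\end{lemma}

\begin{proof}
Since $n\neq3$, the second conclusion means that all the $v_j$ vanish. There are at least two mirrors, and (b) excludes the icosahedral group. Two cases remain.\\

\textbf{Dihedral case}.\quad There are $\ell\in\{2,3,4,6\}$ mirrors through the $y_3$-axis, and the plane $y_3=0$ has multiplicity $m_0\geq0$. If $o$ is on the axis, all the $v_j$ vanish. If $o$ lies on a mirror orthogonal to all the others, the $v_j$ lie on a real line through the origin, and $\sum v_j^2=0$ again makes them vanish.

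Otherwise $\ell\neq2$, and $o$ lies on a single mirror, which contains the axis and has multiplicity $3$. By (b), $\ell=4$. We may take $o=(\sin\theta,0,\cos\theta)$, with the planes $y_1=0$, $y_2=0$ of multiplicity $3$ and the planes $y_1=\pm y_2$ of multiplicity $m_1$. The values of the $v_j$ are
\[
\cot\theta\ \ (3\text{ times})\,,\qquad\cot\theta\pm\frac{\ii}{\sin\theta}\ \ (m_1\text{ times each})\,,\qquad-\tan\theta\ \ (m_0\text{ times})\,.
\]
If $m_0=0$, then $\sum v_j=0$ gives $\cot\theta=0$, and so $\sum v_j^2=-2m_1$. If $m_0>0$, it gives $m_0\tan^2\theta=3+2m_1$, and so $\sum v_j^2=3\cot^2\theta+3$. Both contradict \eqref{eq-special}.\\

\textbf{Types $A_3$ and $B_3$}.\quad By (b), $m_1\neq3$. The mirrors through a coordinate axis have even total multiplicity. Up to signed permutations, this leaves three possibilities for $o$.

If $o=(1,1,1)/\sqrt3$, then $m_1=1$. The $v_j$ are $2u_a$ ($m_2$ times) and $-u_a$ (once), where $u_1,u_2,u_3$ are the vertices of an equilateral triangle centered at $0$. Then $\sum v_j^3=3(8m_2-1)u_1^3\neq0$.

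If $o=(\cos\theta,\sin\theta,0)$ lies on a single mirror, then $m_2=3$. The $v_j$ are $\cot\theta$ and $-\tan\theta$, three times each, together with
\[
\cot\theta\pm\frac{\ii}{\sin\theta}\,,\qquad-\tan\theta\pm\frac{\ii}{\cos\theta}\,,\qquad\cot\Big(\theta\pm\frac\pi4\Big)\,,
\]
$m_1$ times each. With $t=\cot2\theta$, the equation $\sum v_j=0$ becomes $m_1/t^2=3+2m_1$. Then
\[
\sum v_j^2=12t^2+6-2m_1+4m_1/t^2=12t^2+18+6m_1\neq0\,.
\]

If $o=(1,1,0)/\sqrt2$, then $m_1+m_2=3$. The nonzero $v_j$ are $\pm1$ ($m_2$ times each), which come from the coordinate planes, and $\pm1\pm\ii\sqrt2$ ($m_1$ times each). Thus $\sum v_j^2=2m_2-4m_1$, which vanishes only in the exceptional configuration.
\end{proof}

\section{The proofs of Theorems~\ref{th-sphere}, \ref{th-three} and \ref{th-bicons}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{th-bicons}]
Suppose that the hypersurface is not CMC, so that Section~\ref{sec-bic} applies. By \eqref{eq-nocircle}, no $\omega_j$ vanishes identically. Since $\kappa$ is not constant, \eqref{eq-ric} shows that no $k_j$ is constant. Hence every $k_j$ has a pole on $X$, and by Lemmas~\ref{lem-ord} and \ref{lem-inf} all its poles are isotropic points. In particular, isotropic points exist.\\

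\textbf{Case 1: the configuration is not exceptional}.\quad By Lemmas~\ref{lem-isot} and \ref{lem-special}, at each isotropic point we have $\gamma=\pm a_j$, where $a_j^\perp$ is a mirror of multiplicity $n-3$ orthogonal to all the others. Let $a_1$ be such a vector. By Lemma~\ref{lem-isot}(iii), $k_1$ has no pole over $\pm a_1$. So there is a second such vector, say $a_2$, with $a_2\perp a_1$. The only possible further mirror is $(a_1\times a_2)^\perp$. Its multiplicity cannot be $n-3$, because $3(n-3)\neq n$. Thus all isotropic points lie over $\pm a_1$ or $\pm a_2$.

By Lemma~\ref{lem-isot}, at each of them one of $k_1,k_2$ has order $-2p$ and the other has order at least $2p$. Therefore $k_1k_2$ has no poles, and it is a nonzero constant $C$. Expanding $\ip{a_1}{a_2}=0$ in the frame $(\gamma,\bt,\bn)$ gives
\[
1+k_1k_2+\omega_1\omega_2=0\,,
\]
so $C\neq-1$. Now let $P$ be a pole of $\ip{a_1\times a_2}{\gamma}$, which exists by \eqref{eq-nocircle}. If Lemma~\ref{lem-inf}(i) holds at $P$, then $C=0$. If Lemma~\ref{lem-inf}(ii) holds, the distinguished mirror is $a_1^\perp$ or $a_2^\perp$, and $C=-1$. In both cases we have a contradiction.\\

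\textbf{Case 2: the configuration is exceptional}.\quad Here $n=12$, so $c>-15$ by Lemma~\ref{lem-inf}. Number the indices so that $a_1,a_2,a_3$ are the coordinate vectors. At an isotropic point over $(1,1,0)/\sqrt2$ we have $3\in I$ and $v_1=-v_2$. By Lemma~\ref{lem-isot}, $k_3+\kappa$ and $k_1+k_2$ are holomorphic there. By Lemma~\ref{lem-special} and symmetry, the function
\[
C=\kappa+k_1+k_2+k_3
\]
has no poles. It is thus a constant, which is real because it is real on the original arc.

We claim that $x_1x_2x_3$ does not vanish at any ordinary point. Suppose, for instance, that $x_3(P)=0$ with $P$ ordinary. By Lemma~\ref{lem-ord}, $\bt(P)=\pm a_3$, $k_3(P)=\kappa(P)$, and $\gamma(P)$ lies on no other mirror. Hence, for some $\theta\in\CC$,
\[
\gamma(P)=(\cos\theta,\sin\theta,0)\,,\qquad\bn(P)=\pm(\sin\theta,-\cos\theta,0)\,,
\]
and $t=\pm\cot2\theta$ is finite and nonzero. At $P$, the mirrors $y_a=\pm y_3$ give the same value as $k_a$, for $a=1,2$. If $k_\pm$ denote the values given by the mirrors $y_1=\pm y_2$, then
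\[
k_1+k_2=2t\,,\qquad k_++k_-=-2/t\,,\qquad k_1k_2=k_+k_-=-1\,.
\]
Equations \eqref{E1} and \eqref{E2} at $P$ become
\[
5\kappa=\frac2t-8t\,,\qquad-c=16t^2+\frac4{t^2}+10-\kappa^2\,.
\]
Since $C=2\kappa+2t$, the first equation gives $6t^2+5Ct-4=0$, so $t$ is real. The second then gives
\[
-25c=336t^2+\frac{96}{t^2}+282\geq96\Big(t^2+\frac1{t^2}\Big)+282\geq474\,.
\]
This contradicts $c>-15$ and proves the claim.

Now consider the function
\[
\Phi=\frac{\big((x_1+x_2)^2-x_3^2\big)\big((x_1-x_2)^2-x_3^2\big)}{x_1^2x_2^2x_3^2}=\frac{(1-2x_3^2)^2-4x_1^2x_2^2}{x_1^2x_2^2x_3^2}\,.
\]
The first expression is invariant under signed permutations of $x_1,x_2,x_3$. By the claim, $\Phi$ is holomorphic at ordinary points. At an isotropic point over $(1,1,0)/\sqrt2$, Lemma~\ref{lem-isot} gives $\frac12(x_1-x_2)^2+x_3^2=O(x_3^4)$, so that $\Phi=-24$. The same value is taken at every isotropic point.

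At an infinite point we apply Lemma~\ref{lem-inf}. Either $x_1,x_2,x_3$ have poles of the same order, and $\Phi=0$; or one of them is finite with square $2/15$, and $\Phi=-30$. Thus $\Phi$ is a nonconstant holomorphic function on the compact surface $X$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sphere}]
By Remark~\ref{rem-cmc}, we only have to show that constant scalar curvature implies CMC. The first equation in \eqref{eq-sf} shows that the hypersurface is biconservative, so Theorem~\ref{th-bicons} applies when $m\neq4$.

The case $m=4$ is contained in earlier work. By \cite[Theorem~1.4]{FHYZ}, a non-CMC biconservative hypersurface of $\s^5$ with constant scalar curvature is part of a rotational hypersurface with $\Scal=12$ and principal curvatures $\kappa,-\kappa,-\kappa,-\kappa$. In the proof of \cite[Theorem~5.1]{BMNOR} its $c$-biharmonic tension field is computed to be $16H\eta\neq0$, so it is not $c$-biharmonic.
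\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-three}]
By Theorem~\ref{th-sphere}, $\trace A^r$ is constant for $r=1,2,3$. On an open dense set, the distinct principal curvatures $\lambda_1,\dots,\lambda_\ell$, $\ell\leq3$, are smooth and have locally constant multiplicities $\mu_a$. There
\[
\sum_a\mu_a\lambda_a^{r-1}d\lambda_a=0\,,\qquad r=1,\dots,\ell\,,
\]
and this Vandermonde system gives $d\lambda_a=0$. By density, $\trace A^r$ is constant for every $r$, so the hypersurface is isoparametric of degree at most $3$. Degrees $1$ and $2$ are classified in \cite{BNO}. In degree $3$, $c$-biharmonicity is equivalent to minimality by \cite[Proposition~4.3]{BMNOR}.
\end{proof}

\begin{remark}
Theorem~\ref{th-sphere} does not extend to Euclidean space. Consider
\[
\s^3\times\R\to\R^5\,,\qquad(x,u)\mapsto(\cosh u\;x,\ u)\,.
\]
With $s=\sinh u$ and $r^2=1+s^2$, the induced metric is $ds^2+r^2g_{\s^3}$. The principal curvatures are $-r^{-2}$, in the direction $\partial_s$, and $r^{-2}$, with multiplicity three. Hence
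\[
h=2r^{-2}\,,\quad|A|^2=4r^{-4}\,,\quad\trace A^3=2r^{-6}\,,\quad\Delta h=4r^{-6}\,,\quad\Scal=0\,,
\]
and \eqref{eq-sf} holds with $\varepsilon=0$. This is a complete, scalar-flat, non-CMC $c$-biharmonic hypersurface. It also shows that the flat ambient space must be excluded from case (iii) of \cite[Theorem~5.1]{BMNOR}. The computation given there concerns the sphere, which is the only case we have used.
\end{remark}

\end{document}
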